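\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Periodic points and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon(X,x)\to(\C,0)$ be any germ of holomorphic function on a Whitney stratified complex analytic space. We construct a local geometric monodromy with only finitely many periodic points. It has exactly one periodic orbit for each free homotopy class of loops in a stratum for which a certain sum of Euler characteristics of exceptional divisors is non-zero. It is optimal for all iterates at once: if its $m$-th iterate has a fixed point, then so has the $m$-th iterate of every stratified geometric monodromy. This replaces the sufficient condition $f\in\m_{X,x}^2$ of Gim\'enez Conejero, L\^e and Nu\~no-Ballesteros by a necessary and sufficient one, and extends it to every iterate.
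\end{abstract}

\maketitle

\section*{Introduction}

The fibration theorem of J.~Milnor \cite{Milnor} was extended by L\^e \cite{Le77} to germs of holomorphic functions $f\colon(X,x)\to(\C,0)$ on arbitrary complex analytic spaces. Take $X$ reduced, embed $(X,x)$ in $(\C^N,0)$, and fix a complex analytic Whitney stratification for which $f^{-1}(0)$ is a union of strata. If $B_\epsilon$ is the closed ball of radius $\epsilon$ and $0<\eta\ll\epsilon\ll1$, then
\[
\theta=\frac{\arg f}{2\pi}\colon\quad T=X\cap B_\epsilon\cap\{|f|=\eta\}\longrightarrow\Sone=\R/\Z
\]
is a locally trivial fibration, with compact fibre $F=\theta^{-1}(0)$. By a \emph{stratified geometric monodromy} we mean the time one map $F\to F$ of a continuous flow on $T$ which preserves the strata and covers the rotation of $\Sone$ with speed one.

A'Campo \cite{AC73} showed that the Lefschetz number of the monodromy vanishes when $f$ lies in the square of the maximal ideal $\m_{X,x}$. For smooth $X$, L\^e \cite{Le75} explained this by means of his carrousel, which gives a geometric monodromy without fixed points. The singular case was stated by Tib\u{a}r \cite{Tibar} and proved by Gim\'enez Conejero, L\^e and Nu\~no-Ballesteros:

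\begin{theorem}[\cite{GLN}]\label{GLN}
If $f\in\m_{X,x}^2$, then $f$ has a local geometric monodromy without fixed points.
\end{theorem}

More is known when $X\setminus f^{-1}(0)$ is smooth. A'Campo \cite{AC75} built a model of the monodromy from a resolution and used it to compute the Lefschetz numbers of all the iterates. For isolated hypersurface singularities, McLean \cite{McLean} and Fern\'andez de Bobadilla and Pe\l ka \cite{FP} gave symplectic versions of this model, with no periodic points of period smaller than the multiplicity. In these models the periodic points fill open subsets of the fibre, and the models do not tell which periods can be avoided by a geometric monodromy.

In this work we decide, for every $X$, $f$ and $m$, whether the $m$-th iterate of a stratified geometric monodromy can be free of fixed points. We need some notation. Let $X_d$ be the union of the strata of dimension at most $d$. For $d\ge1$ put
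\[
S_d=X_d\setminus\big(X_{d-1}\cup f^{-1}(0)\big),\quad
M_d=S_d\cap T\cap\mathring B_\epsilon,\quad
M'_d=S_d\cap T\cap\partial B_\epsilon .
\]
A \emph{class} is a free homotopy class $c$ of loops in one of the manifolds $M_d$, and $\deg c$ is the degree of $\theta$ on $c$.

For each $d$ choose a resolution $\pi_d\colon Y_d\to\overline{S_d}$ which is an isomorphism over $S_d$. We ask that the complement of $S_d$ be a simple normal crossing divisor $\bigcup E_i$, that $\pi_d^{-1}(x)$ be a union of components $E_i$, and that the ideals of the $X_j$, $j<d$, become invertible outside $\{f=0\}$. Such resolutions exist by Hironaka's theorem (see \cite{BM}). Let $N_i\ge0$ be the order of $f$ along $E_i$, and let $E_i^\circ=E_i\setminus\bigcup_{j\ne i}E_j$. If $\pi_d(E_i)=\{x\}$, a small positive loop around $E_i^\circ$ lies in $S_d\cap\mathring B_\epsilon\cap\{|f|\le\eta\}$, which deformation retracts onto $M_d$. Hence it defines a class $\mu_i$ of degree $N_i$. For a class $c$ in $M_d$ we set
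\[
e(c)=\sum_{\pi_d(E_i)=\{x\},\ \mu_i=c}\chi(E_i^\circ),
\]
and we call $c$ \emph{essential} if $e(c)\neq0$. There are finitely many essential classes.

\begin{theorem}\label{main}
Let $f\colon(X,x)\to(\C,0)$ be any germ of holomorphic function, and let $0<\eta\ll\epsilon\ll1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a stratified geometric monodromy $h$ whose periodic orbits are in bijection with the essential classes. The orbit corresponding to $c$ is cut out on $F$ by a closed flow line of class $c$, and has least period $\deg c$. Moreover, $h$ is induced by a continuous stratified vector field and has zero topological entropy.
\item If $g$ is any stratified geometric monodromy and $c$ is an essential class, then $g^{\deg c}$ has a fixed point.
\end{enumerate}
\end{theorem}

The two parts together give the criterion.

\begin{corollary}\label{criterion}
For every $m\ge1$ the following are equivalent:
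\begin{enumerate}[label=\textup{(\roman*)}]
\item $g^m$ has no fixed points, for some stratified geometric monodromy $g$;
\item $h^m$ has no fixed points;
\item $e(c)=0$ for every class $c$ whose degree divides $m$.
\end{enumerate}
\end{corollary}

The degree of $\mu_i$ is the order of $f$ along an arc through $x$, namely the image of a disc transverse to $E_i^\circ$. So we obtain the following statement, whose case $k=2$ already strengthens Theorem~\ref{GLN}.

\begin{corollary}\label{order}
If $f$ lies in $\m_{X,x}^k$, or only in its integral closure, then $f$ has a stratified geometric monodromy with finitely many periodic points, all of least period at least $k$.
\end{corollary}

The proof does not use polar curves or the carrousel. In Sections~\ref{sec:round} and~\ref{sec:res} we turn A'Campo's picture of the fibration into a function on each $M_d$ whose critical set consists of circles transverse to the fibres. The main step is Section~\ref{sec:cancel}, where all the circles in one class are replaced by at most one closed orbit, without creating closed orbits of any other period. In Section~\ref{sec:glue} we glue the resulting flows so that each stratum attracts the bigger ones. The theorem is proved in Section~\ref{sec:proof}, where we also show that the vanishing of the Lefschetz number does not suffice to remove the fixed points. The last section treats smooth $X$.

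Several ideas are borrowed. Counting closed orbits by free homotopy classes goes back to Nielsen (see \cite{Jiang}) and Fuller \cite{Fuller}. Our functions are a fibred version of the round handle decompositions of Asimov \cite{Asimov}, and we use the plugs of Wilson \cite{Wilson} and the rugose vector fields of Verdier \cite{Verdier}. On manifolds, inessential fixed points were removed by isotopy by Jiang and Guo \cite{JG} for surfaces and by Kelly \cite{Kelly} in dimension at least five. Jezierski \cite{Jez} minimized by homotopy the fixed points of one given iterate. These statements give no control of the remaining periods, which is what we need here.

\section{Round functions}\label{sec:round}

Let $M$ be an orientable smooth manifold without boundary, of dimension $n+1\ge3$, and let $\theta\colon M\to\Sone$ be a submersion. A smooth vector field $v$ is a \emph{lift} if $v\theta=1$, and is \emph{vertical} if $v\theta=0$. A point is \emph{recurrent} for a flow if it belongs to its own $\omega$-limit set. We call a flow \emph{tame} if it has finitely many closed orbits and every other recurrent point lies in an invariant torus on which the flow is linear in suitable coordinates.

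\begin{definition}
A \emph{round function} is a smooth proper function $\phi\colon M\to\R$, bounded below, together with finitely many disjoint open sets, called \emph{boxes}, such that:
\begin{enumerate}[label=(\roman*)]
\item $d\theta$ and $d\phi$ are linearly independent outside the boxes;
\item each box is a product $\Sone\times V$ with $V$ connected, on which $\theta(t,u)=mt$ for some $m\ge1$ and $\phi(t,u)=\psi(u)$, where $\psi$ is a Morse function with finitely many critical points.
\end{enumerate}
If $p$ is a critical point of $\psi$, we call $\Sone\times\{p\}$ a \emph{critical circle}, and its \emph{index} is the Morse index of $p$. The \emph{class} of a box is the free homotopy class of the loops $\Sone\times\{u\}$, and its \emph{weight} is $\sum_p(-1)^{\operatorname{index}p}$. We write $e_\phi(c)$ for the sum of the weights of the boxes of class $c$.
\end{definition}

Let $\phi$ be a round function. A partition of unity gives a lift $R$ with $R\phi=0$, which is complete because $\phi$ is proper. For large $C$, the manifold $M$ deformation retracts fibrewise onto $M^C=\{\phi\le C\}$. We put $F^C=M^C\cap\theta^{-1}(0)$.

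A lift $v$ is \emph{outward} if $v\phi>0$ outside a compact set. Its time $-1$ map $\beta$ then sends $F^C$ into its interior, for large $C$. Each fixed point of $\beta^m$ gives a loop of degree $m$, by following $v$ for time $m$. Given a free homotopy class $c$ of degree $m\ge1$, let $L(c)$ be the fixed point index of $\beta^m$ on the set of fixed points whose loop belongs to $c$. This set is a union of Nielsen classes. Indeed, if a path $\alpha$ between two fixed points is homotopic to $\beta^m\alpha$ relative to its ends, then the square swept out by $\alpha$ under the flow shows that the two loops are freely homotopic.

We say that a closed orbit of $v$ has \emph{weight} $e$ if it is the core of a neighbourhood $\Sone\times D^n$ on which $\theta=mt$ and $v=\frac1m\partial_t+w(u)$, where $w$ vanishes only at $0$, with Poincar\'e--Hopf index $e$, and has no other periodic orbits.

\begin{lemma}\label{index}
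The number $L(c)$ does not depend on $v$ or $C$, and
\begin{equation}\label{eq:L}
L(c)=\sum_{j\ge1}\ \sum_{b^j=c}\deg(b)\,e_\phi(b).
\end{equation}
If an outward lift has finitely many closed orbits and each of them has a weight, then the weights of those of class $c$ add up to $e_\phi(c)$.
\end{lemma}

\begin{proof}
Two outward lifts are joined by a segment of outward lifts. The fixed points of the resulting homotopy form a compact set, on which the class of the loop is locally constant. So the independence follows from the homotopy invariance of the index.

Let $v$ be as in the last assertion, and let $e_v(b)$ be the total weight of its closed orbits of class $b$. A closed orbit of degree $m$ and weight $e$ meets $F^C$ in $m$ points. Near each of them $\beta^{jm}$ is the time $-jm$ map of $w$, and letting the time tend to zero we see that the fixed point index is $e$. Thus \eqref{eq:L} holds with $e_v$ in place of $e_\phi$. By induction on the degree, $e_v$ is independent of $v$. Finally, $e_v=e_\phi$ if we take $v=\frac1m\partial_t+\nabla\psi$ near the critical circles and $v\phi>0$ elsewhere.
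\end{proof}

\section{Resolution of the strata}\label{sec:res}

Put $\rho_0=\epsilon^2-\|z\|^2$. For $j\ge1$ let $\rho_j$ be the sum of the squared moduli of a finite system of generators of the ideal sheaf of $X_j$ near $B_\epsilon$. The fibres of $\theta$ have real dimension $2d-2$ on $M_d$ and $2d-3$ on $M'_d$.

\begin{proposition}\label{model}
Let $M=M_d$ with $d\ge2$ and $J=\{0,\dots,d-1\}$, or $M=M'_d$ with $d\ge3$ and $J=\{1,\dots,d-1\}$. For $0<\eta\ll\epsilon\ll1$ there is a round function $\phi$ on $M$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $M=M_d$ then $e_\phi=e$, and if $M=M'_d$ then all the boxes have weight zero;
\item there are $\delta>0$ and a vertical field $w$ with $w\phi>0$ outside a compact set and, for each $j\in J$, $w\rho_j<0$ wherever $\rho_j\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We regard $M$ as a subset of $Y_d$ and omit $\pi_d$ from the notation for functions. Write $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. For small $\epsilon$, the hypersurface $\{\rho_0=0\}$ is smooth and transverse to all the $E_I$, and $E_I\cap\{\rho_0\ge0\}$ deformation retracts onto $E_I\cap\pi_d^{-1}(x)$. Let $Z$ be the compact manifold $\{\rho_0\ge0\}$ if $M=M_d$, and $\{\rho_0=0\}$ if $M=M'_d$.

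We call \emph{cells} the connected components of the sets $E_I^\circ\cap Z$ contained in $\{f=0\}$. Along a ball $V$ in a cell, $Z$ has a smooth chart $\{|y_i|<r,\ i\in I\}\times V$, with coordinates $(y,u)$, in which
\begin{equation}\label{eq:chart}
E_i=\{y_i=0\},\qquad f=\prod_{i\in I}y_i^{N_i}.
\end{equation}
To get it, trivialize the line bundles of the $E_i$ near $V$ and absorb a unit into one $y_i$ with $N_i>0$.

\smallskip
\emph{Step 1: an auxiliary function.} We construct a smooth function $G$ on $Z$, equal to $\rho_0$ near $\partial Z$, and pairwise disjoint charts \eqref{eq:chart} away from $\partial Z$, one for each cell. The chart of a cell will contain all the critical points of the restriction of $G$ to that cell, and in it
\begin{equation}\label{eq:G}
G=\psi(u)+\sum_{i\in I}|y_i|^2,
\end{equation}
where $\psi$ is a Morse function with finitely many critical points.

We start from $\rho_0$ and use decreasing induction on $|I|$. Suppose that the cells of smaller dimension have been treated. The critical points of $G$ on the given cell do not accumulate at a smaller cell: this follows from \eqref{eq:G} inside the chart of that cell, and from continuity at its other points. By transversality they do not accumulate at $\partial Z$ either. So a perturbation supported away from these sets makes them non-degenerate and finite in number. Choose a ball $V$ containing them, and a chart along $V$. With a cut-off function, replace $G$ near $V$ by $G(0,u)+\sum|y_i|^2$. This does not change $G$ on the cell. After shrinking the earlier charts, the induction continues.

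\smallskip
\emph{Step 2: the round function.} For each $i$ with $N_i=0$, let $\sigma_i$ be the squared norm of the section defining $E_i$. We choose the Hermitian metric so that $\sigma_i=|y_i|^2$ in the charts of Step~1 with $i\in I$, and $\sigma_i=1$ in the other ones. Let $\sigma$ be the product of the $\sigma_i$. If $M=M_d$ we include one more factor, equal to $\rho_0$ near $\partial Z$, positive off $\partial Z$ and equal to $1$ in the charts. For $\kappa>0$ put
\[
\phi=-G-\kappa\log\sigma .
\]
The set $\widehat M=Z\cap\{|f|=\eta\}$ is compact and $M=\widehat M\cap\{\sigma>0\}$. So $\phi$ is proper and bounded below on $M$.

Let $q$ be a point of a cell which is not in its chart. In coordinates \eqref{eq:chart} at $q$ there is a smooth field which annihilates the $y_i$, hence $f$, and along which $G$ has positive derivative. The derivative of $\log\sigma$ along this field is bounded below near $q$. So for small $\kappa$ the function $\phi$ has no critical points on the fibres of $f|_{\{\sigma>0\}}$ near $q$. By compactness we can fix $\kappa$, and then take $\eta$ so small that $d\theta$ and $d\phi$ are independent on $M$ outside the charts.

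In a chart with $N_i=0$ for some $i\in I$, we have $\partial\phi/\partial|y_i|<0$, so $d\theta$ and $d\phi$ are independent there too. A chart with $I=\{i\}$ meets $M$ in $\{|y_i|=\eta^{1/N_i}\}\times V$, which is a box.

Consider finally a chart with $|I|\ge2$ and all $N_i>0$. The function $\theta$ is linear in the arguments of the $y_i$, and an automorphism of $(\Sone)^I$ turns it into $mt$, where $t$ is the first coordinate. So the chart meets $M$ in $\Sone\times V'$, where
\[
V'=(\Sone)^{|I|-1}\times\Big\{(r_i)\in(0,r)^I:\prod r_i^{N_i}=\eta\Big\}\times V,
\]
and there $\phi=-\psi(u)-\sum r_i^2$. On the middle factor, $\sum r_i^2$ has a single critical point, which is non-degenerate by convexity in the $\log r_i$. Hence the critical set of $\phi$ on $V'$ is a finite union of non-degenerate tori of positive dimension. A compactly supported perturbation on $V'$ gives a box of weight zero. Now $\phi$ is round.

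\smallskip
\emph{Step 3: the remaining weights.} Let $K$ be a connected component of $E_i\cap Z$ with $N_i>0$. The set $K^\circ=K\cap E_i^\circ$ is connected, so it is a cell. Let $I$ be a set of indices not containing $i$. By \eqref{eq:G}, $G$ is a Morse function on $K\cap E_I$, whose critical points are those on the cells contained in $K\cap E_I$, with the same indices. Their signed number is $\chi(K\cap E_I)$, because the boundary, if present, is a closed manifold of odd dimension on which $G$ is minimal. By inclusion and exclusion, the box of $K^\circ$ has weight
\[
(-1)^{\dim_\R K}\sum_{I\not\ni i}(-1)^{|I|}\chi(K\cap E_I).
\]
If $M=M'_d$, each $K\cap E_I$ is closed of odd dimension, so the weight is zero. If $M=M_d$, we may replace $K$ by $K\cap\pi_d^{-1}(x)$ in the sum, and the weight is $\chi(K^\circ\cap\pi_d^{-1}(x))$. This is zero unless $K=E_i\subset\pi_d^{-1}(x)$. In that case it is $\chi(E_i^\circ)$, and the box has class $\mu_i$. This proves (i).

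\smallskip
\emph{Step 4: proof of} (ii). Let $q\in\widehat M\setminus M$. The components $E_i$ through $q$ have $N_i=0$. For small $\eta$, their local equations $y_i$, the function $f$, and $\rho_0$ if $q\in\partial Z$, are part of a coordinate system of $Z$ at $q$. Put
\[
w_q=-\sum_i\frac{\partial}{\partial|y_i|}-\frac{\partial}{\partial\rho_0},
\]
omitting the last term if $q\notin\partial Z$. This is a bounded vertical field on $M$ near $q$, and $w_q\phi\to+\infty$ at $q$. For $1\le j<d$, the function $\rho_j$ is a positive smooth function times a monomial in the $|y_i|^2$. So $w_q\rho_j<0$ near $q$ for every $j\in J$ with $\rho_j(q)=0$, while the other $\rho_j$, $j\in J$, are bounded away from zero near $q$. Finitely many such neighbourhoods cover $\widehat M\setminus M$, and a partition of unity gives $w$, for a small enough $\delta$.
\end{proof}

\section{Cancellation of closed orbits}\label{sec:cancel}

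We return to the setting of Section~\ref{sec:round}. We first gather the critical circles of each class in one box. The difficulty is that $\phi$ must be constant on each loop of the homotopies which connect them.

\begin{proposition}\label{merge}
Let $\phi$ be a round function and $n\ge4$. There is a round function $\phi'$, equal to $\phi$ outside a compact set, such that $e_{\phi'}=e_\phi$ and distinct boxes of $\phi'$ have distinct classes.
\end{proposition}

\begin{proof}
\emph{Step 1: ordering the critical circles.} Each critical circle has a chart $\Sone\times D^n$ with $\theta=mt$ and $\phi=\text{const}+\sum\pm u_j^2$. We order the coordinates so that the last two signs agree. Choose a vertical field $w$ which is the Euclidean gradient of $\phi$ in these charts and has $w\phi>0$ elsewhere. The stable and unstable manifolds $W^s$ and $W^u$ of a circle of index $k$ have codimensions $n-k$ and $k$. After modifying $w$ by fibre preserving isotopies of regular levels of $\phi$, all the stable manifolds are transverse to all the unstable ones.

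A trajectory from a circle of index $k'$ up to a circle of index $k$ then lies in an intersection of dimension $k-k'+1$, so $k\ge k'$. Separate the critical values by adding small constants near the circles. Two consecutive critical values can be exchanged if no trajectory joins their circles. This is \cite[Theorem 4.1]{Milnor-h}, whose proof applies without change: it alters $\phi$ on a compact set, by constants near the circles, and keeps $w\phi>0$ off the circles. So we may assume that there are regular values $a<b$ such that the circles of index at most $1$ lie below $a$, those of index at least $n-1$ lie above $b$, and the others lie in between.

\smallskip
\emph{Step 2: homotopies through level loops.} Call a loop $\gamma$ \emph{uniform} if $\theta\gamma(t)=mt$. Call it a \emph{level loop} if, moreover, it avoids the critical circles and $\phi\gamma$ is constant. We claim that two freely homotopic level loops are homotopic through level loops, after shifting the parameter of the second one by a multiple of $1/m$.

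Let $H(t,s)$ be a homotopy between them. Write $\theta H=mt+\tau(t,s)$ with $\tau$ real valued and $\tau(t,0)=0$. Then $\tau(t,1)$ is an integer $l$, and replacing $H$ by $H(t-ls/m,s)$ we get $l=0$. Following $R$ for time $-\tau$ we obtain a homotopy through uniform loops.

Let $\Omega_a$ and $\Omega_b$ be the open sets of points whose $w$-trajectory meets the level $a$, respectively $b$. Their complements are as follows.
\begin{itemize}
\item $M\setminus\Omega_a$ is the union of the $W^u$ of the circles above $a$, which have codimension at least $2$, and the $W^s$ of the circles below $a$, which have codimension at least $n-1\ge3$.
\item $M\setminus\Omega_b$ is the union of the $W^s$ of the circles below $b$, which have codimension at least $2$, and the $W^u$ of the circles above $b$, which have codimension at least $n-1\ge3$.
\end{itemize}
After a small deformation through level loops, the two given loops lie in $\Omega_a\cap\Omega_b$. A generic homotopy through uniform loops avoids the above manifolds of codimension at least $3$. Moreover, none of its loops meets both a $W^u$ and a $W^s$ of codimension $2$. Indeed, this is a condition of codimension $4$ on the triples $(t,t',s)$ with $t\neq t'$, and also on the pairs $(t,s)$, by the transversality in Step~1.

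So each loop of the homotopy lies in $\Omega_a$ or in $\Omega_b$. Subdivide the interval of $s$ so that on each subinterval all the loops lie in the same one of these sets, and project them along $w$ to the corresponding level. Where the set changes, the loop lies in $\Omega_a\cap\Omega_b$, and its projections to the intermediate levels join its two projections. The two given loops are joined to their projections in the same way. Since $w$ is vertical, all these loops are level loops. The claim follows.

\smallskip
\emph{Step 3: chains of annuli.} Let $\gamma_1,\dots,\gamma_r$ be the critical circles in one class. Join $\gamma_j$ to $\gamma_{j+1}$ by a path of loops as follows. It leaves $\gamma_j$ through the loops $\Sone\times\{u\}$ with $u$ on the positive $u_1$-axis, continues through level loops, and reaches $\gamma_{j+1}$ along the negative $u_1$-axis. We shift the coordinate $t$ at $\gamma_{j+1}$ if Step~2 requires it. Pushing the loops slightly along $w$, we make the value of $\phi$ piecewise strictly monotone along the path. We do this for every class, and call \emph{nodes} the critical circles and the loops at the break points.

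Off the critical circles, $(\theta,\phi)$ is a submersion with fibres of dimension $n-1\ge3$. All the following deformations take place within these fibres. First we make the nodes embedded and disjoint, by general position. As $M$ is orientable, a non-critical node has a chart $\Sone\times D^n$ with $\theta=mt$ and $\phi=\text{const}+u_1$. Interpolating linearly in $u_2,\dots,u_n$, we arrange that near this node the path consists of loops $\Sone\times\{u\}$. We take $u$ on a half-line of $\{u_2=u_1\}$ before the node and on a half-line of $\{u_2=-u_1\}$ after it, with $u_3=\dots=u_n=0$.

Between consecutive nodes the path is a map $A(t,s)$ of an open annulus, with $\theta A=mt$ and $\phi A=s$. We may take it smooth, and then it is an immersion. The pairs of points of the annuli with equal values of $(\theta,\phi)$ form a set of dimension at most $2<n-1$. So, after a perturbation away from their ends, the annuli are embedded, and disjoint from each other and from the nodes. We shrink the charts of the nodes so that they meet the annuli only along the half-lines described above.

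\smallskip
\emph{Step 4: thickening a chain.} Near each of its two ends, an annulus is cut out by $n-1$ linear functions
\[
u'=(u_2-\lambda u_1,u_3,\dots,u_n),\qquad\lambda\in\{0,1,-1\},
\]
which trivialize its normal bundle. Changing the sign of the first function at one end if necessary, we make the two orientations agree. The obstruction to extending the two trivializations over the annulus then lies in $\pi_1(SO(n-1))=\Z/2$. If it is non-zero, we change the chart of the later node by rotating $(u_{n-1},u_n)$ through the angle $2\pi t$. This preserves the half-lines and the expressions of $\theta$ and $\phi$, and it kills the obstruction. We treat the annuli in their order along the chain.

Now $u'$ extends to a map which cuts out the whole annulus transversally, and $t$ extends to a neighbourhood of the annulus with $\theta=mt$. So $(t,\phi,u')$ are coordinates along the annulus. Near the ends, $\phi$ and $u'$ depend only on $u$. Therefore the fields $\partial_t$ of all these coordinate systems agree on a neighbourhood of the chain, where they generate a free circle action preserving $\phi$. A small connected invariant neighbourhood of the chain is a box whose critical circles are $\gamma_1,\dots,\gamma_r$. Distinct chains are disjoint, so their boxes can be taken disjoint.
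\end{proof}

Inside a box we are free to use the dynamics of vector fields on $V$. The next argument is an adaptation of Wilson's \cite{Wilson}.

\begin{proposition}\label{plug}
Let $\phi$ be a round function and $n\ge3$. There is a tame outward lift whose closed orbits are one circle $\Sone\times\{p\}$ in each box of non-zero weight.
\end{proposition}

\begin{proof}
Let $\Sone\times V$ be a box of weight $e$. Choose a closed ball $V'\subset V$ containing the critical points of $\psi$ in its interior. If $e=0$, put $V''=\emptyset$. Otherwise let $V''$ be a ball in the interior of $V'$, with centre $p$, and consider on it the function
\[
\psi_0=\operatorname{Re}(u_1+iu_2)^{|e|+1}\pm u_3^2+u_4^2+\dots+u_n^2,
\]
with the sign for which $\nabla\psi_0$ has index $e$. By Hopf's degree theorem there is a field $w$ on $V$ which is $\nabla\psi$ outside $V'$, is $\nabla\psi_0$ on $V''$, and has no zeros on $K=\overline{V'\setminus V''}$.

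There are finitely many disjoint cylinders $P_l=D^{n-1}\times[-2,2]\subset V$, on which $w=\lambda_l\partial_z$ with $\lambda_l>0$ constant, and closed discs $D_l$ in the interior of $D^{n-1}$, such that the forward trajectory of each point of $K$ meets some $D_l\times\{-2\}$. To see this, cover $K$ by finitely many compact sets, each in the initial part of a flow box of $w$. In the final part of each flow box in turn, place finitely many small transverse discs at distinct heights, so that every trajectory from the compact set crosses the middle half of one of them. They can be chosen to avoid the earlier discs, which meet each compact trajectory segment in a finite set. Then thicken all the discs slightly.

Embed $(\Sone)^{n-2}\times[-2,2]$ in the interior of $D^{n-1}$ so that $D_l$ lies in $(\Sone)^{n-2}\times[-1,1]$, and call $r$ the last coordinate. Choose smooth functions $a(r,z)\ge0$ and $b(r,z)$ on $[-2,2]^2$ such that:
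\begin{itemize}
\item $a$ is even in $z$ and $b$ is odd in $z$;
\item $a=1$ and $b=0$ near the boundary of the square;
\item $a$ vanishes exactly on $[-1,1]\times\{\pm1\}$, and $b=\pm1$ there.
\end{itemize}
Let $\omega$ be a constant field on $(\Sone)^{n-2}$ with irrational first component. On this part of $P_l$ we replace $w$ by $\lambda_l a\,\partial_z+b\,\omega$, and we call $\widetilde w$ the resulting field on $V$. A trajectory of $\widetilde w$ which enters $P_l$ through $D_l\times\{-2\}$ never leaves it. By symmetry, one which enters at $(q,-2)$ and does leave, leaves at $(q,2)$.

Let $V_1\subset V$ be a compact set containing $V'$, the $P_l$, and a segment of $w$-trajectory from each point of $K$ to some $D_l\times\{-2\}$. Having done this in every box, choose a lift $v$ which equals $\frac1m\partial_t+\widetilde w$ on each $\Sone\times V_1$ and satisfies $v\phi>0$ elsewhere.

Let $y$ be a recurrent point of $v$. Suppose first that its orbit stays in some $\Sone\times P_l$ from some time on. As $z$ does not decrease there, $y$ lies in $\{a=0\}$. So it lies in a torus $\Sone\times(\Sone)^{n-2}$ with the linear flow of velocity $(1/m,\pm\omega)$, which has no closed orbits.

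Otherwise every visit of the orbit to a set $\Sone\times P_l$ ends, and we may assume that $y$ lies outside these closed sets. Replace each visit by a path with the same ends which projects onto the segment $\{q\}\times[-2,2]$. While the modified forward orbit is in $\Sone\times V_1$, it projects to a trajectory of $w$. It never meets $\Sone\times D_l\times\{-2\}$, so it never meets $\Sone\times K$. Hence it either avoids all the sets $\Sone\times V'$, or stays in one $\Sone\times V''$. In the first case $\phi$ increases strictly along it, since $\phi$ is independent of $t$ in the boxes. This contradicts the recurrence of $y$, because the orbit was not modified near $y$. In the second case $\psi_0$ gives the same contradiction, unless $y\in\Sone\times\{p\}$.
\end{proof}

When the fibres are surfaces there is no room for these constructions. We use instead the Nielsen--Thurston normal form, as in \cite{JG}.

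\begin{proposition}\label{surface}
Let $\phi$ be a round function and $n=2$. Assume that the fibres of $\theta$ have no compact components. Then there is a tame outward lift with exactly one closed orbit in each class $c$ with $e_\phi(c)\ne0$, and no other closed orbits.
\end{proposition}

\begin{proof}
By Lemma~\ref{index}, it is enough to find a tame outward lift whose closed orbits have non-zero weights and lie in distinct classes. We construct it on a connected component $Q$ of $M^C$, pointing outwards along $\partial Q\neq\emptyset$, and extend it with $v\phi>0$.

\smallskip
\emph{Step 1: decomposition.} The return map of $R$ preserves the Morse function $\phi|_{F^C}$. A power of it is isotopic to the identity near the critical level curves, whose complement consists of annuli. So this power is isotopic to a product of Dehn twists along disjoint curves, and the normal form of the return map has no pseudo-Anosov part (see \cite[Chapter 13]{FM}). Here isotopies are free on the boundary.

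If the components of the fibre of $Q$ are discs, then $Q$ is a solid torus, and we let the flow move away from the core, which has weight $1$. If they are annuli whose sides are preserved by the first return map, then $Q$ is a thick torus $(\Sone)^2\times[-1,1]$, and we let the flow move away from an irrational linear flow on the middle torus.

In the other cases, $Q$ is a union of \emph{pieces} joined by thick tori. Each piece is the mapping torus of a periodic map, so it has a circle action transverse to the fibres. If the first return map exchanges the sides of a reducing annulus, we make it an involution on a middle annulus, which gives one more piece. Thus the quotient orbifold of each piece is either hyperbolic or the disc $D(2,2)$ with two cone points of order two. If the regular orbits on the two sides of a thick torus are homotopic in it, then the circle action extends across it, transversally to the fibres, and we absorb it into a piece. So we may assume that this never happens.

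\smallskip
\emph{Step 2: the flow.} Let $P$ be the quotient of a piece, with small discs around the cone points removed. Then $\chi(P)<0$. View $P$ as a regular neighbourhood of a bouquet of circles with vertex $p$. Choose a field on $P$ which vanishes only at $p$, has the open edges of the bouquet as trajectories, and whose other trajectories leave $P$ transversally. Lift it to a vertical field and add the generator of the circle action, normalized to be a lift. The only recurrent orbit over $P$ is the circle over $p$, which has weight $\chi(P)$.

Extend this lift so that in the removed solid tori it converges to the exceptional orbits, each of weight $1$, and in the thick tori it converges to an irrational linear flow on the middle torus. The result is tame, and all the weights are non-zero.

\smallskip
\emph{Step 3: the classes are distinct.} The group $\pi_1(Q)$ acts on the Bass--Serre tree of the decomposition. The stabilizer $\Gamma_\nu$ of a vertex $\nu$ contains the central element $z_\nu$ given by a regular orbit. The quotient $O_\nu=\Gamma_\nu/\langle z_\nu\rangle$ is the orbifold group, a free product of cyclic groups. The stabilizers of the edges at $\nu$ are the preimages of the peripheral subgroups of $O_\nu$, which are infinite cyclic.

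An exceptional orbit has non-trivial finite order in $O_\nu$, so $\nu$ is the only vertex that it fixes. Hence it can be conjugate only to orbits of the same piece, and only within $\Gamma_\nu$. Its image in $O_\nu$ distinguishes it from the regular orbit and from the other exceptional ones.

For the regular orbits, it suffices to show that $z_\nu$ and $z_{\nu'}$ have no common non-trivial power when $\nu\ne\nu'$. Take a counterexample with $\nu,\nu'$ at minimal distance. They are not adjacent: otherwise $z_\nu$ and $z_{\nu'}$, being primitive and of positive degree in the edge group $\Z^2$, would be equal, contrary to Step~1. The common power fixes the segment from $\nu$ to $\nu'$. At a hyperbolic vertex $\lambda$, the stabilizers of two distinct edges intersect in $\langle z_\lambda\rangle$. So, by minimality, all the interior vertices of the segment are of type $D(2,2)$. Two such vertices are never adjacent, because $\partial Q\ne\emptyset$. Thus there is one interior vertex $\lambda$, and $z_{\nu'}=\gamma z_\nu\gamma^{-1}$, where $\gamma\in\Gamma_\lambda$ maps to a reflection in the infinite dihedral group $O_\lambda$. As $z_\nu$ and $z_{\nu'}$ have the same degree, $\gamma$ commutes with a non-trivial power of $z_\nu$. But by Step~1 the image of $z_\nu$ in $O_\lambda$ is a non-trivial translation. This is a contradiction.
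\end{proof}

\section{Gluing vector fields}\label{sec:glue}

A stratified vector field $\xi$ on an open subset of $X$ is a field which is smooth on each stratum and tangent to it. It is \emph{rugose} if each point of each stratum $S$ has a neighbourhood in which $|\xi(y)-\xi(y')|\le\text{const}\cdot|y-y'|$ for all $y\in X$ and $y'\in S$. Rugose fields are continuous, and they can be combined by smooth partitions of unity. By a theorem of Teissier \cite[V.1.2]{Teissier}, a complex analytic Whitney stratification satisfies Verdier's condition $(w)$. So we may use the following two facts \cite[4.6 and 4.8]{Verdier}:
\begin{enumerate}[label=(V\arabic*)]
\item if a real analytic map from an open subset of $\C^N$ to $\R^k$ is a submersion on each stratum, then every smooth field on the target has a rugose lifting;
\item a rugose field has a continuous local flow, which preserves the strata.
\end{enumerate}
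Recall that $f$ is a submersion on the strata along $T$, and that so is $(f,\rho_0)$ along $T\cap\partial B_\epsilon$.

\begin{lemma}\label{extend}
Let $v$ be a lift on $M_d$ or on $M'_d$, and let $C$ be a compact subset of that manifold. There is a rugose field $\xi$ on a neighbourhood of $C$ in $X$ such that $\xi=v$ on $C$, $\xi f=2\pi i f$, and $\xi\rho_d<0$ outside $S_d$. In the case of $M'_d$ we can also require $\xi\rho_0=-\rho_0$.
\end{lemma}

\begin{proof}
The conditions are convex, so it is enough to work near a point $p\in C$. Extend $v$ to $S_d$ so that it satisfies the required equations. Take real analytic coordinates $(a,b)$ of $\C^N$ at $p$ with $S_d=\{b=0\}$, such that the components of $a$ include $\operatorname{Re}f$ and $\operatorname{Im}f$, and also $\rho_0$ in the case of $M'_d$. Then $\rho_d$ is a positive definite quadratic form in $b$ with smooth coefficients. By Whitney's condition (a) and (V1), $v$ has a rugose lifting $\xi'$ by the map $a$. Its $b$-component is $O(|b|)$, so $\xi'\rho_d=O(\rho_d)$.

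Let $y=(a,b)\in X\setminus S_d$ be close to $p$. By condition (b), some vector tangent to the stratum of $y$ differs from $(0,b)$ by $o(|b|)$. By condition (a), we can cancel its $a$-component with a tangent vector of size $o(|b|)$. We obtain a tangent vector $w$ with
\[
wa=0,\qquad |w|<2|b|,\qquad w\rho_d>\rho_d .
\]
Complete $a$ to a coordinate system of the stratum of $y$, and apply (V1) to a constant field. This extends $w$ to a rugose field near $y$ with the same three properties. A partition of unity gives such a field on all of $X\setminus S_d$ near $p$. Its extension by zero is rugose, since $|w|\le2|b|$. We take $\xi=\xi'-\lambda w$ with a large constant $\lambda$.
\end{proof}

\begin{proposition}\label{glue}
Let $\delta>0$, and for each $d\ge1$ let $v_d$ and $v'_d$ be lifts on $M_d$ and $M'_d$. Assume that, wherever $\rho_j\le\delta$, we have $v_d\rho_j<0$ for $0\le j<d$ and $v'_d\rho_j<0$ for $1\le j<d$. Then there is a rugose field whose flow preserves $T$, covers the rotation of $\Sone$ with speed one, and has as recurrent orbits in $T$ exactly those of the $v_d$ and the $v'_d$.
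\end{proposition}

\begin{proof}
For numbers $\delta_j\in(0,\delta)$ to be chosen, consider the compact sets
\begin{align*}
A_d&=T\cap\{\rho_d\le\delta_d,\ \rho_j\ge\delta_j\text{ for }0\le j<d\}&&(d\ge0),\\
A'_d&=T\cap\partial B_\epsilon\cap\{\rho_d\le\delta_d,\ \rho_j\ge\delta_j\text{ for }1\le j<d\}&&(d\ge1).
\end{align*}
As $\rho_d$ vanishes on $X$ for $d=\dim X$, the $A_d$ cover $T$ and the $A'_d$ cover $T\cap\partial B_\epsilon$. Let $C_d\subset A_d$ and $C'_d\subset A'_d$ be the subsets where $\rho_d=0$. They depend only on the $\delta_j$ with $j<d$. For $d\ge1$ they lie in $M_d$ and $M'_d$.

For small $\delta_0$, (V1) gives a rugose field $\xi_0$ near $A_0$ with $\xi_0f=2\pi if$ and $\xi_0\rho_0=-\rho_0$. Suppose that $\delta_0,\dots,\delta_{d-1}$ have been chosen. Lemma~\ref{extend} gives fields $\xi_d$ near $C_d$ and $\xi'_d$ near $C'_d$. By the hypothesis and continuity, we can take $\delta_d$ so small that $\xi_d$ is defined near $A_d$ and
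\begin{equation}\label{eq:faces}
\xi_d\rho_j<0\quad\text{on }A_d\cap\{\rho_j=\delta_j\},\quad 0\le j<d,
\end{equation}
and that the same holds for $\xi'_d$ and $A'_d$, with $1\le j<d$.

We claim that there is a rugose field $\xi$ near $T$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\xi f=2\pi if$, and $\xi\rho_0=0$ on $T\cap\partial B_\epsilon$;
\item $\xi\rho_d<0$ on $A_d\setminus C_d$ and on $A'_d\setminus C'_d$, for all $d$;
\item $\xi=v_d$ on $C_d$ and $\xi=v'_d$ on $C'_d$, for $d\ge1$.
\end{enumerate}
These conditions are convex, so it suffices to satisfy them near each $y\in T$. If $y\notin\partial B_\epsilon$, let $d$ be the largest index with $y\in A_d$. If also $y\in A_j$ with $j<d$, then $\rho_j(y)=\delta_j$. Hence $\xi_d$ satisfies all the conditions near $y$, by \eqref{eq:faces}. If $y\in\partial B_\epsilon$, we use in the same way $\xi'_d$, for the largest $d$ with $y\in A'_d$. The conditions on $A_0$ hold for this field because $\xi'_d\rho_0=-\rho_0$. The claim follows.

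By (i), (V2) and compactness, $\xi$ defines a global continuous flow on $T$. The closed set
\[
W_d=A_0\cup\dots\cup A_d=T\cap\bigcup_{j\le d}\{\rho_j\le\delta_j\}
\]
is forward invariant. Indeed, by (ii), the orbit of a point of $A_j$ has $\rho_j<\delta_j$ for small positive times.

Let $y$ be recurrent, and let $d$ be the least index such that its forward orbit meets $W_d$. Then $y\in W_d$ by recurrence, so the whole forward orbit lies in $W_d\setminus W_{d-1}\subset A_d$. By (ii) and recurrence, it lies in $C_d$. If $d\ge1$, it is therefore a recurrent orbit of $v_d$. If $d=0$, it lies in $\partial B_\epsilon$, and the same argument with the sets $A'_j$ shows that it is a recurrent orbit of some $v'_j$.

Conversely, the hypothesis implies that a recurrent orbit of $v_d$ stays in the region where $\rho_j>\delta$ for all $j<d$. So it lies in $C_d$, and it is an orbit of $\xi$ by (iii). The same argument applies to $v'_d$.
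\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) We first find tame lifts $v_d$ on $M_d$ and $v'_d$ on $M'_d$ such that the closed orbits of $v_d$ correspond bijectively to the essential classes in $M_d$, and $v'_d$ has no closed orbits.

The manifold $M_1$ consists of one circle for each branch of $\overline{S_1}$. The corresponding $E_i$ is a point, so these circles are the essential classes, and there is only one lift. The manifold $M'_1$ is empty. Hence $M'_2$ is a compact orientable surface fibred over $\Sone$, that is, a union of tori, and on it we take irrational linear flows. In all the other cases we start from the round function $\phi$ of Proposition~\ref{model}. We apply Proposition~\ref{surface} to $M_2$, whose fibres are complex curves in $\C^N$ and so have no compact components. For $d\ge3$ we apply Propositions~\ref{merge} and~\ref{plug} to $M_d$, and Proposition~\ref{plug} alone to $M'_d$.

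Next we arrange the hypothesis of Proposition~\ref{glue}. On the compact manifolds $M_1$ and $M'_2$ it is vacuous for small $\delta$. In the other cases, let $v$ be the lift just obtained and let $w$ be as in Proposition~\ref{model}(ii). Take $C$ with $v\phi>0$ and $w\phi>0$ on $\{\phi\ge C\}$. Decrease $\delta$ so that $\phi>C+1$ wherever $\rho_j\le\delta$ for some $j\in J$. Then $v+\lambda w$ satisfies the hypothesis, for a sufficiently large function $\lambda\ge0$ supported in $\{\phi>C\}$. Its recurrent orbits lie in $\{\phi<C\}$, so they are those of $v$.

Proposition~\ref{glue} now gives a tame flow on $T$ whose closed orbits correspond bijectively to the essential classes. Let $h$ be its time one map on $F$. A closed orbit of class $c$ meets $F$ in $\deg c$ points, which form one periodic orbit of $h$. An ergodic invariant measure of $h$ is supported on the orbit closure of a recurrent point. This closure is finite or lies in a torus on which the time one map is a translation. So the measure has zero entropy, and $h$ has zero topological entropy by the variational principle.

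\smallskip
(b) Let $c$ be an essential class in $M_d$. The case $d=1$ is clear, so let $d\ge2$. We may replace $c$ by an essential class in $M_d$ of least degree among those whose degree divides $\deg c$. Put $m=\deg c$. Proposition~\ref{model} and \eqref{eq:L} give
\[
L(c)=m\,e(c)\ne0 .
\]
Hence $\beta^m\colon F^C\to F^C$ has non-zero Nielsen number. The inclusion of $F^C$ in $F_d=F\cap M_d$ is a homotopy equivalence. Moreover, $\beta$ and $g^{-1}$ are homotopic as maps $F^C\to F_d$: follow one flow backwards for time $s$, and then the other for time $1-s$.

Suppose that $g^m$ has no fixed points. As $F$ is compact, $g^{-m}$ moves every point by at least some $\alpha>0$. Triangulate the subanalytic pair $(\overline{F_d},\overline{F_d}\setminus F_d)$ with simplices of diameter less than $\alpha$, and subdivide barycentrically. The closed simplices contained in $F_d$ form a compact polyhedron $P$, and there is a deformation retraction $r\colon F_d\to P$ which keeps each point in its closed simplex. So $r\circ g^{-m}\colon P\to P$ has no fixed points, and its Nielsen number is zero. But self-maps of compact polyhedra which are conjugate up to homotopy, by a homotopy equivalence, have the same Nielsen number \cite[I.5.4]{Jiang}. This is a contradiction.
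\end{proof}

\begin{remark}
If $X\setminus f^{-1}(0)$ is smooth, we may take its components as strata. Then $h$ is a diffeomorphism of the compact manifold $F$, and (b) applies to every geometric monodromy. In general, (b) says nothing about homeomorphisms which mix the strata. Note also that the optimality of $h$ concerns the set of iterates having fixed points. We do not claim that its number of periodic points is minimal.
\end{remark}

The first example shows that the hypothesis of Theorem~\ref{GLN} is not necessary. The second shows that the numbers $e(c)$ cannot be replaced by Lefschetz numbers, even on a normal surface.

\begin{example}
Let $X=\{z_1z_2=z_3^k\}$ with $k\ge2$, and $f=z_3\notin\m_{X,0}^2$. On the minimal resolution, each exceptional curve has $N_i=1$ and $E_i^\circ\cong\C^*$. There are no essential classes, so $h$ has no periodic points at all, although $f$ has order one along some arcs.
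\end{example}

\begin{example}
Let $(X,x)$ be the cyclic quotient singularity resolved by a chain of rational curves $E_1,E_2,E_3$ with self-intersections $-2,-2,-4$. Add to $E_1+2E_2+E_3$ four disjoint discs, two transverse to $E_2$ and two transverse to $E_3$ at general points. This divisor has zero intersection with each $E_i$. Since the singularity is rational, it is the divisor of a function $f$ \cite[Theorem 12.1]{Lipman}.

The exceptional curves of multiplicity one are $E_1$ and $E_3$, with $\chi(E_1^\circ)=1$ and $\chi(E_3^\circ)=-1$. So the monodromy has Lefschetz number zero. On the other hand, the first homology group of the link of $X$ is $\Z/10$, generated by $\mu_1$, and in it $\mu_3=3\mu_1$. Hence $\mu_1$ and $\mu_3$ are distinct essential classes of degree one, and every geometric monodromy of $f$ has a fixed point.
\end{example}

\section{Applications}

We end with two consequences for a non-zero germ $f\colon(\C^{n+1},0)\to(\C,0)$, with the complement of $f^{-1}(0)$ as a stratum. By Corollary~\ref{order}, all the periods below the multiplicity can be avoided. The first result settles the multiplicity itself.

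\begin{corollary}
Let $f$ have multiplicity $\nu$ and initial form $f_\nu$. There is a geometric monodromy whose $\nu$-th iterate has no fixed points if and only if $\chi(\mathbb P^n\setminus\{f_\nu=0\})=0$.
\end{corollary}

\begin{proof}
Take a resolution which begins with the blow-up of the origin and is afterwards an isomorphism off the strict transform of $f^{-1}(0)$. The first exceptional divisor has $N_1=\nu$ and $E_1^\circ=\mathbb P^n\setminus\{f_\nu=0\}$. Every other divisor over the origin maps into the intersection of the first one with the strict transform, so it has $N_i>\nu$. Now apply Corollary~\ref{criterion}.
\end{proof}

The second result says that each factor of the zeta function can be realized by a single periodic orbit. Define integers $e_m$ by writing the Lefschetz number of the $k$-th iterate of the monodromy as $\sum_{m\mid k}m\,e_m$, for all $k\ge1$.

\begin{corollary}
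Assume that the Milnor fibre of $f$ is connected and simply connected, as happens for an isolated critical point with $n\ge2$ \cite{Milnor}. Then there is a smooth geometric monodromy which, for every $m$, has exactly one periodic orbit of least period $m$ if $e_m\ne0$, and none if $e_m=0$.
\end{corollary}

\begin{proof}
The fundamental group of $M_{n+1}$ is $\Z$, so there is a single class $c_m$ of each degree $m$. By A'Campo's formula \cite{AC75}, $e_m$ is the sum of the $\chi(E_i^\circ)$ over the divisors above the origin with $N_i=m$. Thus $e_m=e(c_m)$, and we conclude by Theorem~\ref{main}(a).
\end{proof}

\end{document}
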